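\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wg}{\widehat{\fg}}
\newcommand{\cg}{\check{\fg}}
\newcommand{\cG}{\check{G}}
\newcommand{\wW}{\widehat{W}}
\newcommand{\fW}{{}^f\widehat{W}}
\newcommand{\fWf}{{}^f\widehat{W}^f}
\newcommand{\wrh}{\widehat{\rho}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
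\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cro}{\operatorname{cr}}

\begin{document}
\title{On the homology of irreducible highest weight modules\\ of negative level over affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Abstract}
We give a closed formula for the homology, in every degree, of $t^{-1}\fg[t^{-1}]$ with coefficients in the simple affine vertex algebra $L(k\La_0)$, for every simple $\fg$ and every rational $k>-h^\vee$. The formula extends to all irreducible quotients of Weyl modules on which Lusztig's $a$-function takes its least value in the block. We also sum the squares of the resulting Poincar\'e polynomials, generalizing Bott's formula. For the level $-1$ modules of types $A$ and $C$, whose characters were found by Kac and Wakimoto, the homology is multiplicity free, and we find the degree of each summand.

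\section{Introduction}

Let $\fg$ be a simple complex Lie algebra of rank $\ell$, with root system $\Delta$, Weyl group $W$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. Let $P_+$ be its set of dominant integral weights, and $V_\mu$ the irreducible $\fg$-module with highest weight $\mu\in P_+$. For the affine Lie algebra $\wg=\fg[t,t^{-1}]\oplus\CC K\oplus\CC d$ we use the notation $\La_0$, $\delta$, $t_\gamma$, $L(\La)$ and the normalized form $(\,.\,|\,.\,)$ of \cite{K90}. We write $\wrh=\rho+h^\vee\La_0$, and $\widehat R$ for the affine Weyl denominator.

Fix a level $k$ such that $\kappa=k+h^\vee$ is a positive rational number. For $\mu\in P_+$ put
\[
\hat\mu=\mu+k\La_0-\frac{(\mu|\mu+2\rho)}{2\kappa}\,\delta .
\]
Let $\fu=t^{-1}\fg[t^{-1}]$. We study the polynomials
\begin{equation}\label{0.1}
P_{\la\mu}(v)=\sum_{i\geq0}v^i\,\dim\operatorname{Hom}_\fg\bigl(V_\mu,H_i(\fu,L(\hat\la))\bigr),\qquad \la,\mu\in P_+ .
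\end{equation}
The Casimir operator forces a copy of $V_\mu$ in the homology to have highest weight $\hat\mu$. So these polynomials give all terms of the minimal free resolution of $L(\hat\la)$ over $U(\fu)$. The character is given by their values at $v=-1$:
\begin{equation}\label{0.2}
\widehat R\,\ch L(\hat\la)=\sum_{\mu\in P_+}P_{\la\mu}(-1)\sum_{w\in W}\varepsilon(w)\,e^{w(\hat\mu+\wrh)} .
\end{equation}

For integrable modules the $P_{\la\mu}$ are given by the Garland--Lepowsky theorem \cite{GL76}, and \eqref{0.2} is the Weyl--Kac formula. In general they are inverse parabolic Kazhdan--Lusztig polynomials \cite{G23}, which are defined only by a recursion.

Kac and Wakimoto \cite{KW17} made \eqref{0.2} explicit for a family of level $-1$ modules over $\widehat{s\ell}_n$ and $\widehat{sp}_n$. Bezrukavnikov, Kac and Krylov \cite{BKK24} and Krylov and Suzuki \cite{KS24} extended this to the modules attached to the subregular cell; see also \cite{J26}. Their formulas give the values $P_{\la\mu}(-1)$, and reach $L(k\La_0)$ for negative integers $k\geq-b$, where $b\leq6$ is the largest comark. Recently Jiang, Song and Wu \cite{JSW26} determined $H_1(\fu,L(k\La_0))$, that is, the coefficient of $v$ in $P_{0\mu}$, at all non-critical levels, by a case by case analysis.

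In Section 1 we find the whole polynomial $P_{0\mu}(v)$, for all $\fg$ and all $k$ as above. It is the average of a Hall--Littlewood type function over a compact group. More generally, we compute $P_{\la\mu}(v)$ for all $\mu$ whenever $\la$ is \emph{leading}, which means that Lusztig's $a$-function is as small at $\la$ as the block permits (Theorem \ref{T1}). All the modules of negative level whose characters are computed in \cite{KW17}, \cite{BKK24}, \cite{KS24} are of this kind. In Section 2 we evaluate $\sum_\mu P_{\la\mu}P_{\la'\mu}$ for leading $\la,\la'$ (Theorem \ref{T2}). In Section 3 we give a positive formula for $\fg=s\ell_n$, which reduces the rank for any $\la$, leading or not, with enough equal parts (Theorem \ref{T3}). In Section 4 we prove a Garland--Lepowsky theorem for the level $-1$ modules of \cite{KW17} (Theorem \ref{T4}). We do not obtain a closed formula for all $\la\in P_+$.

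The main ingredient is Bezrukavnikov's proof \cite{B09} of Ostrik's conjectures \cite{O00} on the equivariant $K$-theory of the nilpotent cone. The idea of computing character coefficients by restricting $K$-theory classes to the largest nilpotent orbits comes from \cite{BKK24}, and sheaves on the orbit that we use play a central role in \cite{JSW26}. Section 2 uses a stratification argument in the manner of Kazhdan and Okounkov \cite{KO22}. Section 3 is an application of theorems of Leclerc and Thibon \cite{LT00}.

\section{Proof of the homology formula for $\wg$, where $\fg$ is arbitrary}

Write $\kappa=p/q$ in lowest terms. Let $\Phi=q\Delta$ if the lacing number of $\fg$ divides $q$, and $\Phi=q\Delta^\vee$ otherwise. Let $\beta_1,\dots,\beta_\ell$ be the simple roots of $\Phi$ and $\phi$ its dominant short root. Put $N=|\Phi_+|$ and $X=\ZZ\Phi$. The integral Weyl group of each $\hat\mu$ is $\wW=W\ltimes\{t_\gamma\mid\gamma\in X\}$. Its simple reflections are $r_1,\dots,r_\ell\in W$ and $r_0=t_\phi r_\phi$, and we denote its length function by $l$. Let $\fW$ and $\fWf$ be the sets of shortest elements in the cosets $Wy$ and $WyW$ respectively.

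Two weights $\la,\mu\in P_+$ lie in the same \emph{block} if $\hat\mu+\wrh\in\wW(\hat\la+\wrh)$. Otherwise $P_{\la\mu}=0$. Fix a block $\cB$, and let $\xi$ be the dominant element of the corresponding $\wW$-orbit. The stabilizer of $\xi$ is a finite group $W_J$, generated by a set $J$ of simple reflections. Let $w_J$ be its longest element, and put
\[
a=l(w_J).
\]
For $\mu\in\cB$ let $y_\mu$ be the shortest element with $y_\mu\xi=\hat\mu+\wrh$, and let $x_\mu=y_\mu w_J$. Then $y_\mu W_J\subset\fW$, and the $x_\mu$ are exactly the elements $x\in\fW$ that are longest in $xW_J$. Lusztig's $a$-function satisfies $a(x_\mu)\geq a$. We call $\mu$ \emph{leading} if $a(x_\mu)=a$.

Let $\cH$ be the Hecke algebra of $\wW$ over $\ZZ[v^{\pm1}]$, with standard basis $H_y$, where $H_i=H_{r_i}$ satisfies $(H_i+v)(H_i-v^{-1})=0$. Let $C_y\in H_y+\sum_x v\ZZ[v]H_x$ be the bar-invariant Kazhdan--Lusztig basis. Put
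\[
C_J=C_{w_J}=\sum_{w\in W_J}v^{a-l(w)}H_w .
\]
The algebra $\cH$ acts on $\ZZ[v^{\pm1}][X]$ by the Demazure--Lusztig operators
\begin{equation}\label{1.1}
H_if=-v\,r_if+(v^{-1}-v)\frac{f-r_if}{1-e^{-\beta_i}}\quad(1\leq i\leq\ell),\qquad H_0=e^{\phi}H_{r_\phi}^{-1}.
\end{equation}
If $y=t_\gamma w\in\fW$ with $w\in W$, then $H_y$ acts as $e^\gamma H_{w^{-1}}^{-1}$. For $b\in\cH$ put
\begin{equation}\label{1.2}
S(b)=\sum_{w\in W}w\Bigl((b\cdot1)\prod_{\beta\in\Phi_+}\frac{1-v^2e^\beta}{1-e^\beta}\Bigr)\ \in\ Z:=\ZZ[v^{\pm1}][X]^W .
\end{equation}

Let $\cG$ be the adjoint group with root system $\Phi$, and $\cg$ its Lie algebra. We regard elements of $Z$ as class functions on $\cG$ depending on $v$. Lusztig \cite{L89} attaches a nilpotent orbit in $\cg$ to each two-sided cell of $\wW$. Let $\bc$ be the cell of $w_J$, and $\OO$ its orbit. Choose an $s\ell_2$-triple with nilpositive element $e\in\OO$ and semisimple element $h$. Let $F$ be a maximal compact subgroup of the centralizer of the triple in $\cG$, with character ring $R(F)$ and Haar measure $dg$ of mass $1$. For $g\in F$ and $\mu,\nu\in\cB$ put
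\begin{align}
D(g)&=(1-v^2)^{-\ell}\det\bigl(1-v^2\Ad(gv^h)\,\big|\,\cg^e\bigr),\label{1.3}\\
B_{\mu\nu}(g)&=v^a\,\frac{S\bigl(H_{y_\mu}C_JH_{y_\nu^{-1}}\bigr)(gv^h)}{D(g)},\qquad
I(\mu,\nu)=\int_FB_{\mu\nu}(g)\,dg.\label{1.4}
\end{align}
Since $D\in1+vR(F)[[v]]$, these make sense as Laurent series in $v$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(a)] For all $\mu,\nu\in\cB$,
\[
\sum_{\la\in\cB\ \mathrm{leading}}P_{\la\mu}(-v)P_{\la\nu}(-v)=I(\mu,\nu).
\]
\item[(b)] If $|\la+\rho|$ is minimal in $\cB$, then $\la$ is leading, and
\[
P_{\la\mu}(-v)=I(\mu,\la)\quad\text{for all }\mu\in\cB .
\]
In particular this holds for $\la=0$, that is, for $L(k\La_0)$.
\item[(c)] List $\cB$ so that $|\mu+\rho|$ does not decrease, and let $\la_1,\la_2,\dots$ be the leading weights in this order. Given $r\geq1$ and $\mu\in\cB$, put $(\nu_1,\dots,\nu_r)=(\la_1,\dots,\la_{r-1},\mu)$. Then
\[
P_{\la_r\mu}(-v)=\det\bigl(I(\la_i,\nu_j)\bigr)_{i,j=1}^r .
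\]
Moreover, $\la_r$ is the first $\mu$ in the list for which $\det(I(\nu_i,\nu_j))\neq0$.
\end{enumerate}
\end{theorem}

No Kazhdan--Lusztig polynomials enter \eqref{1.4}. If $y_\mu=t_\gamma w$, the function that is symmetrized there is $e^\gamma$ times $H_{w^{-1}}^{-1}C_JH_{y_\nu^{-1}}\cdot1$. For fixed $\nu$ the second factor takes only finitely many values.

The proof uses three known results.

\smallskip
(A) The coefficients of $P_{\la\mu}$ are the dimensions of the Ext groups from $L(\hat\la)$ to the dual Weyl module with highest weight $\hat\mu$ in the parabolic category $\mathcal O$ \cite{RW82}. By \cite[Theorems 3.3 and A.1]{G23}, together with the equivalences of blocks in \cite{F06} (cf.\ \cite[\S3.3]{JSW26}), the matrix $(P_{\la\mu}(-v))$ inverts the matrix of antispherical Kazhdan--Lusztig polynomials of the elements $x_\mu$. That is,
\begin{equation}\label{1.5}
H_{y_\mu}C_J\equiv\sum_{\la\in\cB}P_{\la\mu}(-v)\,C_{x_\la}\quad\text{modulo the span of the }C_x,\ x\notin\fW .
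\end{equation}

(B) The following facts are in \cite[Chapters 13--15, 18]{L03}. Write $C_xC_y=\sum_zh_{x,y,z}C_z$. Then $v^{a(z)}h_{x,y,z}\in\ZZ[v]$; let $\gamma_{x,y}^z$ be its constant term. If $h_{x,y,z}\neq0$, then $a(z)\geq a(x)$, with equality only if $z$ and $x$ lie in the same two-sided cell. The same holds for $y$ in place of $x$, and $a(w_J)=l(w_J)$. If $\gamma^z_{x,y}\neq0$, then $z$ lies in the right cell of $x$ and the left cell of $y$, so it has the left descent set of $x$ and the right descent set of $y$. The rule $\mathbf t_x\mathbf t_y=\sum_z\gamma_{x,y}^z\mathbf t_z$ defines an associative ring $\cJ$. Each right cell contains a distinguished involution $w$, and for it $\mathbf t_w^2=\mathbf t_w$. Put $\tr\mathbf t_w=1$ if $w$ is distinguished, and $\tr\mathbf t_w=0$ otherwise. Then
\begin{equation}\label{1.6}
\tr(\mathbf t_x\mathbf t_{y^{-1}})=\delta_{xy}.
\end{equation}

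(C) Let $v\in\CC^*$ act on $\cg$ by $v^{-2}$, so that $K^{\cG\times\CC^*}(\cg)=Z$. The map $(1-v^2)^\ell S$ is the map of \cite{O00} from $\cH$ to the $K$-theory of the nilpotent cone, followed by direct image to $\cg$. Indeed, both are multiplied by $-v$ when $b$ is multiplied on either side by $H_i$, $i\geq1$, and both send translations to direct images of line bundles on the Springer resolution. (Conventions may differ by $g\mapsto g^{-1}$, which affects nothing below.) Let $\OO_w$ be the orbit attached to the cell of $w$. Its codimension in $\cg$ is $\ell+2a(w)$ \cite{L89}. Conjectures 1--3 of \cite{O00}, proved in \cite{B09}, state the following. For $w\in\fWf$, the class $(1-v^2)^\ell S(C_w)$ comes from a class on $\overline{\OO}_w$, whose restriction to $\OO_w$ is, up to sign, an irreducible $\cG\times\CC^*$-equivariant vector bundle. Taking the fibre $E_w$ at $e$ gives a bijection from $\bc_0:=\bc\cap\fWf$ to the set of irreducible representations of $F$.

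\smallskip
We also use some standard properties of $\cH$; see \cite{L83a}, \cite{M03}. The ring $Z$ is the center of $\cH$. On $Z$, the bar involution only replaces $v$ by $v^{-1}$, while the linear anti-automorphism $H_y^*=H_{y^{-1}}$ acts by $z^*(g)=z(g^{-1})$. The element $A=\sum_{w\in W}(-v)^{l(w)}H_w$ satisfies $H_iA=AH_i=-vA$ for $i\geq1$, as well as $\bar A=v^{-2N}A$ and $AbA=S(b)A$. Hence
\begin{equation}\label{1.7}
S(b)S(b')=S(bAb'),\qquad\overline{S(b)}=v^{-2N}S(\bar b),
\end{equation}
and $S(C_xb)=S(bC_{x^{-1}})=0$ for $x\notin\fW$.

Let $\cg_j$ and $\cg^e_j$ be the eigenspaces of $\operatorname{ad}h$ on $\cg$ and $\cg^e$. Each $F$-module $\cg^e_j$ is self-dual. The determinant of $F$ on $\cg^e\simeq\cg_0\oplus\cg_1$ is $1$, because $F$ lies in the connected reductive group with Lie algebra $\cg_0$ and preserves a symplectic form on $\cg_1$. Also $\sum_j(j+2)\dim\cg_j^e=\dim\cg+\dim\cg^e=2N+2a+2\ell$. Therefore
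\begin{equation}\label{1.8}
D(g)\big|_{v\mapsto v^{-1}}=v^{-2N-2a}D(g).
\end{equation}

By (B), the elements $\mathbf t_w$, $w\in\bc_0$, span a subring $\cJ_0$ of $\cJ$.

\begin{lemma}\label{L1}
If $\OO\not\subset\overline\OO_w$, in particular if $a(w)>a$, then $S(C_w)(gv^h)=0$ for $g\in F$. If $w\in\bc_0$, then
\[
S(C_w)(gv^h)=v^{-a}\psi_w(g)D(g),\qquad\text{where }\psi_w=\pm\ch E_w .
\]
The map $\psi:\mathbf t_w\mapsto\psi_w$ is a ring isomorphism $\cJ_0\to R(F)$, and $\int_F\psi(\mathbf t)\,dg=\tr\mathbf t$.
\end{lemma}

\begin{proof}
The element $(gv^h,v)\in\cG\times\CC^*$ fixes $e$. So the value of a class in $K^{\cG\times\CC^*}(\cg)$ at this element is its trace on the derived fibre at $e$. With (C), this proves the first claim.

The conormal space to $\OO$ at $e$ is $\cg^e$, on which our element acts by $v^2\Ad(gv^h)$. The elements $(v^h,v)$ commute with $F$, so they act on $E_w$ by scalars $v^m$. The Koszul complex now gives $S(C_w)(gv^h)=v^m\psi_w(g)D(g)$. Since $gv^{-h}$ is conjugate to $gv^h$, \eqref{1.7} and \eqref{1.8} imply $m=-a$.

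Let $w,w'\in\bc_0$. For $u\in W$ and $y\in\fW$ we have
\[
AH_{uy}=(-v)^{l(u)}\sum_{u'\in W}(-v)^{l(u')}H_{u'y}.
\]
Hence $AC_{w'}\in C_{w'}+\sum_yv\ZZ[v]C_y$. By (B), $C_wAC_{w'}=\sum_zf_zC_z$, where each $z$ that occurs lies in $\bc$ or has $a(z)>a$, and $v^af_z\in\gamma^z_{w,w'}+v\ZZ[v]$ for $z\in\bc$. Apply $S$, use \eqref{1.7}, and evaluate at $gv^h$. We get
\[
\psi_w\psi_{w'}D=\sum_{z\in\bc_0}v^af_z\,\psi_z .
\]
Setting $v=0$ shows that $\psi$ is a homomorphism. It is bijective by (C).

The distinguished involution $w$ in the right cell of an element of $\bc_0$ lies in $\bc_0$. For any distinguished $w\in\bc_0$, the function $\psi_w$ is idempotent and is an irreducible character up to sign, so $\psi_w=1$. Thus this $w$ is unique, and all other $E_{w'}$ are non-trivial. This proves the last claim.
\end{proof}

We can now prove Theorem \ref{T1}. The left ideal $\cH C_J$ has as a basis the $C_x$ with $x$ longest in $xW_J$. We have $C_J^2=\pi C_J$, where $\bar\pi=\pi$ and $v^a\pi\in1+v\ZZ[v]$. For $m=bC_J$ and $m'=b'C_J$ put
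\[
\langle m,m'\rangle=bC_Jb'^*=\pi^{-1}mm'^*\in\cH,\qquad
\Psi(m,m')(g)=v^a\,\frac{S(\langle m,m'\rangle)(gv^h)}{D(g)} .
\]
Let $C_x,C_{x'}\in\cH C_J$. If $x$ or $x'$ is not in $\fW$, then $\Psi(C_x,C_{x'})=0$. The same holds if $a(x)>a$ or $a(x')>a$, by (B) and Lemma \ref{L1}.

In the remaining case $x=x_\la$ and $x'=x_{\la'}$ with $\la,\la'$ leading, and $x,x'\in\bc$. For $z\in\bc$, the coefficient $h_{x,x'^{-1},z}/\pi$ of $C_z$ in $\langle C_x,C_{x'}\rangle$ is a bar-invariant Laurent polynomial which lies in $\gamma^z_{x,x'^{-1}}+v\ZZ[[v]]$. So it equals $\gamma^z_{x,x'^{-1}}$. Since $\mathbf t_x\mathbf t_{x'^{-1}}\in\cJ_0$, Lemma \ref{L1} and \eqref{1.6} give
\begin{equation}\label{1.9}
\Psi(C_{x_\la},C_{x_{\la'}})=\psi_{\la\la'}:=\psi\bigl(\mathbf t_{x_\la}\mathbf t_{x_{\la'}^{-1}}\bigr),\qquad\int_F\psi_{\la\la'}\,dg=\delta_{\la\la'} .
\end{equation}
By \eqref{1.5} we obtain
\begin{equation}\label{1.10}
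B_{\mu\nu}=\Psi(H_{y_\mu}C_J,H_{y_\nu}C_J)=\sum_{\la,\la'\ \mathrm{leading}}P_{\la\mu}(-v)P_{\la'\nu}(-v)\,\psi_{\la\la'} .
\end{equation}
Integration over $F$ proves (a).

On $H_i(\fu,L(\hat\la))$ with $i>0$, the eigenvalues of $d$ are smaller than $\hat\la(d)$. Hence
\begin{equation}\label{1.11}
P_{\la\la}=1,\qquad P_{\la\mu}=0\ \text{ if }\mu\neq\la\text{ and }|\mu+\rho|\leq|\la+\rho| .
\end{equation}
So (b) follows from (a), once we show that a weight $\la$ with $|\la+\rho|$ minimal is leading. (For $\la=0$ this fact is also in \cite{JSW26}.)

Suppose that $a(x_\la)>a$. By \eqref{1.5}, \eqref{1.11} and (B), the element $z=S(H_{y_\la}C_JH_{y_\la^{-1}})$ is a $\ZZ[v^{\pm1}]$-linear combination of the $S(C_w)$ with $a(w)>a$. The class of a torus equivariant sheaf on a vector space vanishes at the identity of the torus to order at least the codimension of its support \cite[\S6.6]{CG97}. By (C), $z|_{v=1}$ therefore vanishes at the identity to order greater than $2a$.

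On the other hand, at $v=1$ the element $t_\gamma w$ acts by $f\mapsto\varepsilon(w)e^\gamma w(f)$. Put $\eta=(\la+\rho)/\kappa$. Then $y_\la W_Jy_\la^{-1}=\{t_{\eta-w\eta}w\mid w\in W'\}$, where $W'\subset W$ is a reflection subgroup with $a$ reflections. Writing $\Theta_\eta=\sum_{w\in W'}\varepsilon(w)e^{w\eta}$, we get
\[
z|_{v=1}=|W'|^{-1}\sum_{w\in W}w(\Theta_\eta\Theta_{-\eta}).
\]
On the Lie algebra of the compact torus every term is non-negative. Since $\eta$ is regular, every term vanishes at $0$ to order exactly $2a$, by the Weyl dimension formula. This contradiction proves (b).

By (a) and \eqref{1.11}, the matrix $(I(\la_i,\nu_j))$ is the product of the transpose of the unitriangular matrix $(P_{\la_i\la_j}(-v))_{i,j\leq r}$ and the matrix $(P_{\la_i\nu_j}(-v))_{i,j\leq r}$. The latter is triangular with diagonal $1,\dots,1,P_{\la_r\mu}(-v)$. This gives the formula in (c). Finally, $(I(\nu_i,\nu_j))$ is the Gram matrix of the $r$ vectors $(P_{\la_i\nu_j}(-v))_{i\geq1}$. If $\mu$ precedes $\la_r$, they are supported on $i<r$, so the determinant is $0$. If $\mu=\la_r$, it is $1$. This completes the proof.

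\begin{remark}
For simply laced $\fg$, integer $k$ and the block of $0$, the orbit $\OO$ is the open orbit in $\{x\in\cg\mid(\operatorname{ad}x)^{2\kappa}=0\}$; see \cite{SYZ25}, where these orbits are listed.
\end{remark}

\begin{example}\label{E1}
Let $\fg=s\ell_3$, $k=-1$, $\la=0$. Then $J=\{r_0\}$, $y_0=1$, and $gv^h=\operatorname{diag}(zv,1,zv^{-1})\in PGL_3$ with $|z|=1$. For $\mu=3\bar\La_1$, where $\bar\La_i$ are the fundamental weights of $\fg$, we have $y_\mu=r_0r_2r_1$, and \eqref{1.4} gives $B_{\mu0}=-v-z^{-1}$. So $P_{0\mu}=v$.
\end{example}

\section{Proof of a Bott type formula}

We keep the notation of Section 1, and put
\[
U(g)=\det\bigl(1-\Ad(gv^h)\,\big|\,\cg^e_{>0}\bigr)\in1+vR(F)[v].
\]
The characters $\psi_{\la\la'}$ of \eqref{1.9} are determined by the functions $B_{\mu\nu}$ through the unitriangular system \eqref{1.10}. In particular $\psi_{\la\la}=B_{\la\la}$ in the situation of Theorem \ref{T1}(b).

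\begin{theorem}\label{T2}
Let $\la,\la'\in\cB$ be leading. Then each $H_i(\fu,L(\hat\la))$ is finite-dimensional, and
\begin{equation}\label{2.1}
\sum_{\mu\in\cB}P_{\la\mu}(-v)P_{\la'\mu}(-v)=\int_F\frac{\psi_{\la\la'}(g)}{U(g)}\,dg .
\end{equation}
\end{theorem}

Define a linear form $\tau$ on $\cH$ by $\tau(H_y)=(-v)^{l(y)}$ for $y\in W$, and $\tau(H_y)=0$ otherwise. For any nilpotent orbit $\OO'\subset\cg$, of codimension $\ell+2a'$, define $e',h',F',D',U'$ as for $\OO$. Formula \eqref{1.8} and the first claim of Lemma \ref{L1} hold for $\OO'$ with the same proofs. We need the following form of the Plancherel formula; compare \cite{KO22}.

\begin{lemma}\label{L2}
For $b\in\cH$ one has, in $\ZZ((v))$,
\[
\tau(b)=\sum_{\OO'}v^{2a'}\int_{F'}S(b)(gv^{h'})\,\frac{U'(g)}{D'(g)}\,dg .
\]
\end{lemma}

\begin{proof}
Both sides are multiplied by $-v$ when $b$ is multiplied on either side by $H_i$, $i\geq1$. So we may take $b=H_{t_\gamma}$ with $\gamma$ dominant, and then $\tau(b)=\delta_{\gamma0}$. For $\eta\in X$, let $S_\eta$ be the right side of \eqref{1.2} with $e^\eta$ in place of $b\cdot1$. Let $w_0$ be the longest element of $W$. Then $S(b)=S_\gamma$ and $\overline{S_{w_0\gamma}}=v^{-2N}S_\gamma$.

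The element $(1-v^2)^\ell S_{w_0\gamma}$ is the class of the direct image $\mathcal F$ of a line bundle on the Springer resolution. The character of $R\Gamma(\cg,\mathcal F)$ is
\[
\sum_{w\in W}w\Bigl(e^{w_0\gamma}\prod_{\beta\in\Phi_+}(1-e^\beta)^{-1}(1-v^2e^{-\beta})^{-1}\Bigr),
\]
expanded in powers of $v$. By the Weyl character formula its $\cG$-invariant part is $\delta_{\gamma0}$.

We compute this invariant part again, as the sum of the Euler characteristics of the invariant local cohomology of $\mathcal F$ along the orbits $\OO'$. Let $\mathcal N$ be the normal bundle of $\OO'$. The local cohomology along $\OO'$ has an exhaustive filtration with quotients
\[
R\Gamma\bigl(\OO',\ \mathcal F|_{\OO'}\otimes\operatorname{Sym}^j\mathcal N\otimes\det\mathcal N\bigr)[-\ell-2a'],\qquad j\geq0,
\]
where the restriction is derived. For an equivariant bundle on $\OO'$ with fibre $E$, the invariant cohomology is $H^*(\cg^{e'}_{>0},E)^{F'}$. The weights of $(v^{h'},v)$ on the fibre of $\mathcal N$ are negative, so each power of $v$ receives a finite-dimensional contribution. Taking Euler characteristics, we obtain in $\ZZ((v^{-1}))$
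\[
\delta_{\gamma0}=\sum_{\OO'}\int_{F'}S_{w_0\gamma}(gv^{h'})\,
\frac{\det\bigl(1-\Ad(gv^{h'})^{-1}\,\big|\,\cg^{e'}_{>0}\bigr)}{D'(g)}\,dg .
\]
Now replace $v$ by $v^{-1}$. The determinant becomes $U'(g)$, as each $\cg_j^{e'}$ is self-dual. The lemma follows from \eqref{1.8}.
\end{proof}

We turn to the proof of Theorem \ref{T2}. Let $M$ be the quotient of $\cH C_J$ by the span of those basis elements $C_x$ with $x\notin\fW$. It is a $Z$-module. By \eqref{1.5} and \eqref{1.11}, the images $N_\mu$ of the elements $H_{y_\mu}C_J$, $\mu\in\cB$, form a basis of $M$. The symmetric form
\[
(m,m')=v^{-a}\tau(\langle m,m'\rangle)
\]
is defined on $M$, and $(zm,m')=(m,z^*m')$ for $z\in Z$. Since $\tau(H_yH_{y'^{-1}})=\delta_{yy'}$ for $y,y'\in\fW$, the basis $N_\mu$ is orthonormal.

Let $Y$ be the union of the orbits with $a'>a$. It is closed; let $\zeta_0\in Z$ be the class of its ideal sheaf in $\cg$. Since $e\notin Y$, we have $\zeta_0(gv^h)=1$. If $\OO'\subset Y$, this sheaf restricts on the Slodowy slice through $e'$ to a proper homogeneous ideal of a positively graded polynomial ring. Hence $\zeta_0(gv^{h'})\in vR(F')[v]$. The self-adjoint element $\zeta=\zeta_0\zeta_0^*$ has the same two properties.

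Apply Lemma \ref{L2} to $\zeta^j\langle m,m'\rangle$. The element $\langle m,m'\rangle$ involves only $C_w$ with $w\in\bc$ or $a(w)>a$, so only $\OO$ and the orbits in $Y$ contribute. In the $v$-adic topology we get
\begin{equation}\label{2.2}
\lim_{j\to\infty}(\zeta^jm,m')=\int_F\Psi(m,m')\,U\,dg .
\end{equation}
It follows that the scalar square of $\zeta^{j+1}m-\zeta^jm$ tends to $0$. The order in $v$ of a sum of squares of real Laurent polynomials is twice the least of their orders. Hence the coordinates $(\zeta^jm,N_\mu)$ converge uniformly in $\mu$.

Let $P$ be the matrix $(P_{\la\mu}(-v))$, with $\la$ leading and $\mu\in\cB$. For $\chi\in R(F)[[v]]$ let $\Gamma(\chi)$ be the matrix $(\int_F\psi_{\la\la'}\chi\,dg)$, with $\la,\la'$ leading. By \eqref{1.5}, \eqref{1.9} and \eqref{2.2}, the coordinates of $\zeta^jC_{x_\la}$ converge to the row $\la$ of $\Gamma(U)P$. As the convergence is uniform, the entries of this row tend to $0$. Letting $j\to\infty$ in $(\zeta^jC_{x_\la},\zeta^jC_{x_{\la'}})=(\zeta^{2j}C_{x_\la},C_{x_{\la'}})$, we get
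\begin{equation}\label{2.3}
\bigl(\Gamma(U)P\bigr)\bigl(\Gamma(U)P\bigr)^t=\Gamma(U).
\end{equation}
In particular $\Gamma(U)$ is symmetric.

By (B), the $\mathbf t_{x_\la}$ with $\la$ leading span a left $\cJ_0$-module. By \eqref{1.6}, $\tr$ is a trace on $\cJ$. So for $\mathbf t\in\cJ_0$, Lemma \ref{L1} shows that the $(\la,\la')$ entry of $\Gamma(\psi(\mathbf t))$ is $\tr(\mathbf t\,\mathbf t_{x_\la}\mathbf t_{x_{\la'}^{-1}})$. This is the coefficient of $\mathbf t_{x_{\la'}}$ in $\mathbf t\,\mathbf t_{x_\la}$. As $R(F)$ is commutative, $\Gamma$ is therefore a unital homomorphism from $R(F)[[v]]$ to the ring of matrices over $\ZZ[[v]]$ in which the entries of each row tend to $0$.

Thus the entries of each row of $P=\Gamma(U^{-1})\bigl(\Gamma(U)P\bigr)$ tend to $0$, which is the finiteness claim. Multiplying \eqref{2.3} by $\Gamma(U^{-1})$ on both sides gives $PP^t=\Gamma(U^{-1})$, which is \eqref{2.1}.

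\begin{example}
If $F$ is trivial, then $\psi_{\la\la}=1$ by \eqref{1.9}, and
\[
\sum_\mu P_{\la\mu}(-v)^2=\prod_{j>0}(1-v^j)^{-\dim\cg^e_j}.
\]
For integrable modules $e$ is regular, and this is Bott's formula for $\sum_{y\in\fW}v^{2l(y)}$. For the Deligne series vertex algebras of \cite[\S3]{KW17}, $e$ is subregular and $F$ is trivial. For instance, for $D_4$ and $k=-1,-2$ the sum is $(1-v^2)^{-3}(1-v^4)^{-1}(1-v^6)^{-2}$. In Example \ref{E1}, where $F$ is a circle, the sum \eqref{2.1} for $\la=\la'=0$ is $(1-v^2)^{-2}$.
\end{example}

\section{A ribbon formula for $\wg$, where $\fg=s\ell_n$}

Let $\fg=s\ell_n$ and $\kappa=p/q$ with $p\geq2$. Two weights of one block can be represented by partitions $\la,\mu$ of the same size with at most $n$ parts. We shall see that, for fixed $\kappa$, the polynomial $P_{\la\mu}$ does not depend on $n$. In this section a prime denotes the conjugate partition.

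The spin of a $p$-ribbon tableau is the sum of $(\text{height}-1)$ over its ribbons. Define $c^\beta_{\mu/\eta}(v)$ by the expansion in Schur functions
\[
\sum_Tv^{\operatorname{spin}T}z^T=\sum_\beta c^\beta_{\mu/\eta}(v)\,s_\beta(z),
\]
where $T$ runs over the semistandard $p$-ribbon tableaux of shape $\mu/\eta$ \cite{LT00}. Every partition $\la$ can be written uniquely as the union of the parts of a partition $\al$, which has no $p$ equal non-zero parts, and of $p$ copies of a partition $\beta$.

\begin{theorem}\label{T3}
For every partition $\la$, with $\al,\beta$ as above,
\begin{equation}\label{3.1}
P_{\la\mu}(v)=\sum_\eta c^{\beta'}_{\mu'/\eta'}(v)\,P_{\al\eta}(v).
\end{equation}
Here $\eta$ runs over the partitions of $|\al|$ with at most $b$ parts, $b$ is the number of parts of $\al$, and $P_{\al\eta}$ refers to $s\ell_b$ with the same $\kappa$. For $b\leq1$ it means $\delta_{\al\eta}$. If $\al_1-\al_b\leq p-b$, then $P_{\al\eta}=v^{l(y_\eta)}$ for all $\eta$ in the block of $\al$.
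\end{theorem}

\begin{proof}
Let $G^+_\la$ and $G^-_\la$ be the two canonical bases of the level $1$ Fock space of $U_v(\widehat{s\ell}_p)$. The coefficients of the $G^+_\la$ are the antispherical Kazhdan--Lusztig polynomials that appear in (A), for any $n$ not smaller than the numbers of parts involved \cite{VV99}, \cite[Theorem 5.17]{LT00}. Their matrix is unitriangular for the dominance order. So $P_{\la\mu}$ is independent of $n$, and vanishes unless $\mu$ dominates $\la$. The inversion formula \cite[Corollary 7.15]{LT00} now reads
\[
G^-_{\la'}=\sum_\mu P_{\la\mu}(-v^{-1})\,|\mu'\rangle .
\]
We have $\la'=\al'+p\beta'$, and $\al'$ is $p$-restricted. The tensor product theorem of \cite[\S6]{LT00} states that $G^-_{\la'}$ is the image of $G^-_{\al'}$ under the operator
\[
|\eta'\rangle\mapsto\sum_\mu c^{\beta'}_{\mu'/\eta'}(-v^{-1})\,|\mu'\rangle .
\]
Comparing coefficients gives \eqref{3.1}. If $\al_1-\al_b\leq p-b$, then $J=\emptyset$ and $x_\al=1$ for $s\ell_b$. The coefficient of $C_1$ in $H_y$ is $(-v)^{l(y)}$, so the last claim follows from \eqref{1.5}.
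\end{proof}

\begin{remark}
Let $n=rp+b$ with $0\leq b<p$. For $L(k\La_0)$ take $\la=(m^n)$, with $m$ large enough for the given weight $\mu$. Then $\al=(m^b)$ and $\beta=(m^r)$, so both factors in \eqref{3.1} are explicit.
\end{remark}

\section{The homology of the level $-1$ modules, where $\fg=s\ell_n$ or $sp_n$}

Let $k=-1$. To each weight $\la$ treated in \cite[\S\S1,2]{KW17} we attach an integer $s$, and to each $\mu$ in its block a sequence $(m_i)_{i\in\ZZ}$.

For $\fg=s\ell_n$, $n\geq3$, we have $\kappa=n-1$. Let $\la=s\bar\La_1$ with $s\geq0$, or $\la=-s\bar\La_{n-1}$ with $s<0$. Write $\mu$ as an $n$-tuple of integers with sum $s$, and put
\[
m_i=\mu_i+n-i\quad(1\leq i\leq n),\qquad m_{i+n}=m_i-\kappa .
\]
For $\fg=sp_n$, $n=2\ell\geq4$, we have $\kappa=\ell$. Let $\la=s\bar\La_1$ with $s\geq0$, or let $\la=\bar\La_2$ and $s=0$. Write $\mu$ as a partition, and put
\[
m_i=-m_{n+1-i}=\mu_i+\ell+1-i\quad(1\leq i\leq\ell),\qquad m_{i+n}=m_i-2\kappa .
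\]
In both cases the number $\sigma=\kappa+s$ occurs exactly twice in the sequence. Put
\[
\cro(\mu)=\#\{i\leq0\mid m_i<\sigma\}+\#\{i>0\mid m_i>\sigma\}.
\]
Note also that $l(y_\mu)=\#\{(\al,j)\in\Delta_+\times\ZZ_{>0}\mid(\mu+\rho|\al)>j\kappa\}$.

\begin{theorem}\label{T4}
The $\fg$-module $H_*(\fu,L(\hat\la))$ is multiplicity free. It contains $V_\mu$ if and only if $\mu$ lies in the block of $\la$ and
\begin{enumerate}
\item[(i)] $\sigma$ occurs exactly once among the $m_i$ with $i>0$;
\item[(ii)] if $\fg=sp_n$ and $\la=0$ (resp.\ $\la=\bar\La_2$), then $\cro(\mu)/2$ is even (resp.\ odd).
\end{enumerate}
In this case $V_\mu$ lies in homological degree $l(y_\mu)-\cro(\mu)$.
\end{theorem}

For the proof, label $j\in\ZZ$ by the simple reflection $r_{[j]}$, where $[j]$ is $j$ modulo $n$ for $s\ell_n$, and the distance from $j$ to $n\ZZ$ for $sp_n$. Consecutive integers have different labels. The rules above attach a sequence $(m_i)$ to every element of $\wW\xi$, dominant for $\fg$ or not. A simple reflection $r$ exchanges $m_j$ and $m_{j+1}$ for all $j$ with label $r$. The sequence of $\xi$ is non-increasing. Let $j_0,j_0+1$ be the positions of $\sigma$ in it. Then $J=\{r_{[j_0]}\}$ and $a=1$.

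On the free $\ZZ[v^{\pm1}]$-module with basis $b_j$, $j\in\ZZ$, define operators $C_r=H_r+v$ as follows. If $j$ has label $r$, then $C_rb_j=(v+v^{-1})b_j$. Otherwise $C_rb_j$ is the sum of those $b_{j\pm1}$ for which $j\pm1$ has label $r$.

\begin{lemma}\label{L4}
Let $y$ be shortest in $yW_J$, and let $H_y$ act through a reduced expression of $y$. Let $(m_i)$ be the sequence of $y\xi$, and $i_1<i_2$ the positions of $\sigma$ in it. Put $\cro_j=\#\{i\leq j\mid m_i<\sigma\}+\#\{i>j\mid m_i>\sigma\}$. Then
\[
H_yb_{j_0}=\sum_{i_1\leq j<i_2}(-v)^{l(y)-\cro_j}\,b_j .
\]
\end{lemma}

\begin{proof}
This is clear for $y=1$. We pass from $y$ to a longer element $ry$ that is again shortest in its coset. Then $m_j>m_{j+1}$ for all $j$ with label $r$. Put $\omega=-v^{-1}$, and let $c_j$ be the coefficient of $b_j$ in $\omega^{l(y)}H_yb_{j_0}$. The operator $\omega H_r$ changes only those $c_j$ for which $j$ has label $r$, and it replaces them by
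\[
c_j'=\omega(c_{j-1}+c_{j+1})-\omega^2c_j .
\]
The claimed coefficients also change only at these $j$. Apart from the case where $c_{j-1},c_j,c_{j+1}$ all vanish, the possibilities are as follows, after division by $\omega^{\cro_{j-1}}$.
\[
\begin{array}{l|c|c}
 &(c_{j-1},c_j,c_{j+1})&c_j'\\ \hline
\sigma>m_j>m_{j+1}&(1,\omega,\omega^2)&\omega\\
m_j>\sigma>m_{j+1}&(1,\omega^{-1},1)&\omega\\
m_j>m_{j+1}>\sigma&(1,\omega^{-1},\omega^{-2})&\omega^{-1}\\
j=i_1&(0,1,\omega)&0\\
j=i_2&(1,0,0)&\omega\\
j+1=i_1&(0,0,\omega^{-1})&1\\
j+1=i_2&(1,\omega^{-1},0)&0
\end{array}
\]
In each case $c_j'$ is the value claimed for $ry$.
\end{proof}

Let $E$ be the quotient of $\cH C_J$ by the span of those $C_x$ with $a(x)>1$. By \cite[\S3]{L83b}, $E$ has a basis of the $C_x$ such that $x$ has a unique reduced expression, and this expression ends in $r_{[j_0]}$. If $x$ begins with $r$, then $C_rC_x=(v+v^{-1})C_x$. Otherwise $C_rC_x$ is the sum of the basis elements $C_{x'}$ such that $x'$ begins with $r$ and is obtained from $x$ by adding or deleting a first letter.

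Let $w_j=r_{[j]}\cdots r_{[j_0]}$ be the product of the labels of the integers from $j$ to $j_0$. Suppose first that $\fg=s\ell_n$, or that $\fg=sp_n$ and $[j_0]\neq0,\ell$. Then the $w_j$ are distinct and index the basis of $E$. So $b_j\mapsto C_{w_j}$ is an isomorphism commuting with all $C_r$.

Suppose next that $\fg=sp_n$ and $[j_0]\in\{0,\ell\}$. Then $w_j=w_{2j_0-j}$, and there is one more basis element $C_{w^+}$, where $w^+=r_{[j_0]}r_{[j_0+1]}r_{[j_0]}$. The map
\[
b_j\mapsto C_{w_j}\quad(j\neq j_0),\qquad b_{j_0}\mapsto C_J+C_{w^+}
\]
commutes with all $C_r$. On the vector $C_J-C_{w^+}$, the operator $H_{[j_0]}$ acts by $v^{-1}$, and the other $H_i$ act by $-v$. The element $C_J$ is half the sum of this vector and the image of $b_{j_0}$. The reflection $j\mapsto2j_0-j$ preserves labels, so it fixes $H_yb_{j_0}$. Hence, for $j\neq j_0$, the coefficient of $C_{w_j}$ in $H_yC_J$ is again the coefficient of $b_j$ in $H_yb_{j_0}$.

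For $sp_n$ we have $j_0=0$ exactly when $s=0$. Leave this case aside for the moment, and take $j=0$. Then $w_j$ begins with $r_0$, so it equals $x_\nu$ for some $\nu$ in the block. By \eqref{1.5} and Lemma \ref{L4}, $P_{\nu\mu}=v^{l(y_\mu)-\cro(\mu)}$ if (i) holds, and $P_{\nu\mu}=0$ otherwise. The weight $\mu=\la$ satisfies (i), and a direct count gives $l(y_\la)=\cro(\la)=|s|$. So $V_\la$ occurs in $H_0(\fu,L(\hat\nu))=V_\nu$. Thus $\nu=\la$, as required.

Finally, let $\fg=sp_n$ and $s=0$. Then $x_\la=r_0$ for $\la=0$, and $x_\la=w^+=r_0r_1r_0$ for $\la=\bar\La_2$. Since $m_i+m_{1-i}=2\sigma$, condition (i) always holds. For the same reason, each letter $r_0$ in a reduced expression of $y_\mu$ increases $\cro_0$ by $2$, while the other letters do not change it. So there are $\cro(\mu)/2$ letters $r_0$. The coefficients of $C_J$ and $C_{w^+}$ in $H_{y_\mu}C_J$ are therefore
\[
\tfrac12\bigl(1\pm(-1)^{\cro(\mu)/2}\bigr)(-v)^{l(y_\mu)-\cro(\mu)} .
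\]
By \eqref{1.5}, this completes the proof of Theorem \ref{T4}.

\begin{remark}
Substituting Theorem \ref{T4} in \eqref{0.2} gives the characters computed in \cite[Theorems 1.1, 2.1 and 2.2]{KW17}, in a form in which no two terms cancel.
\end{remark}

\end{document}
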